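\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}

\title{Faster Dynamic Set Cover for Intervals,\\ Unit Squares, and Halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining an approximately optimal geometric set cover under insertions and deletions of both points and ranges. We improve five of the six bounds of Chan, He, Suri, and Xue [SODA'22]. Our data structures are deterministic, and achieve the following:
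\begin{itemize}
\item $O(1)$-approximate unit-square set cover with \emph{polylogarithmic} worst-case update time, even with polynomially bounded weights. The previous bounds were $2^{O(\sqrt{\log n})}$ without weights and $O(n^\delta)$ with weights, for any constant $\delta>0$.
\item $O(1)$-approximate 2D halfplane set cover with $O(n^{1/3+\delta})$ amortized update time, again with polynomially bounded weights. The previous bound, $O(n^{17/23+\delta})$, was randomized and unweighted. An exponent below $1/3$ would break the $n^{4/3}$ barrier for Hopcroft's problem.
\item $(1+\eps)$-approximate weighted interval set cover with polylogarithmic amortized update time, for every fixed $\eps>0$ and arbitrary weights. The previous result had factor $3+\eps$ and update time $2^{O(\sqrt{\log n\log\log n})}$.
\item $(1+\eps)$-approximate unweighted interval set cover with $O(\log^2n/\eps)$ worst-case update time, in place of $O(\log^3n/\eps)$ amortized time.
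\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \emph{geometric set cover} consists of a set $S$ of points and a set of geometric ranges, possibly weighted. The task is to cover $S$ by ranges of minimum number or total weight. Agarwal, Chang, Suri, Xiao, and Xue~\cite{ACSXX} introduced the fully dynamic version and obtained sublinear update times for intervals and unit squares. Chan and He~\cite{CH} did the same for arbitrary squares and, when only the size of the solution is wanted, for disks and 3D halfspaces. Chan, He, Suri, and Xue~\cite{CHSX} then gave faster structures for intervals, squares, and halfplanes, along with the first results for weighted ranges.

To our knowledge, the bounds of~\cite{CHSX} are still the best known for constant approximation factors. Khan et al.~\cite{KLRSW} later obtained polylogarithmic update time for boxes, but their approximation factor is polylogarithmic and only the points may change. On the negative side, Dallant and Iacono~\cite{DI} showed under the online matrix-vector conjecture that $O(1)$-approximation for arbitrary squares needs $n^{1/3-o(1)}$ time per operation, and $n^{1/2-o(1)}$ time with weights.

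This leaves three natural questions. Can unit squares be handled in polylogarithmic time? What is the right exponent for halfplanes? Can weighted intervals, like unweighted ones, be approximated within $1+\eps$ in polylogarithmic time?

\subsection{Results.}

We answer the first and third questions affirmatively, and the second up to the complexity of Hopcroft's problem. Table~\ref{tab} compares the bounds. Squares are always axis-aligned, and $\delta>0$ is an arbitrarily small constant.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|l|l|}\hline
 & \multicolumn{2}{c|}{Previous~\cite{CHSX}} & \multicolumn{2}{c|}{New}\\
Ranges & Approx. & Update time & Approx. & Update time\\\hline
Unweighted intervals & $1+\eps$ & $\log^3n$ & $1+\eps$ & $\log^2n$\\
Weighted intervals & $3+\eps$ & $2^{O(\sqrt{\log n\log\log n})}$ & $1+\eps$ & $\log^{O(1)}n$\\
Unweighted unit squares & $O(1)$ & $2^{O(\sqrt{\log n})}$ & $O(1)$ & $\log^{O(1)}n$\\
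Weighted unit squares & $O(1)$ & $n^\delta$ & $O(1)$ & $\log^{O(1)}n$\\
Unweighted halfplanes & $O(1)$ & $n^{17/23+\delta}$ & $O(1)$ & $n^{1/3+\delta}$\\
Weighted halfplanes & -- & none & $O(1)$ & $n^{1/3+\delta}$\\\hline
\end{tabular}
\caption{Update times for fixed $\eps$. In the plane, weights are polynomially bounded.}\label{tab}
\end{table}

Our main result covers the last four rows at once. Up to polylogarithmic factors, maintaining an $O(1)$-approximate weighted cover by quadrants or by halfplanes is no harder than dynamic \emph{range counting} (Lemma~\ref{lem:main}).

For weights in $[1,W]$, the planar update times are polynomial in $\log W$, and the approximation factors are absolute constants. The weighted unit-square theorem of~\cite{CHSX} also assumes polynomially bounded weights, although a way to drop the assumption at $O(n^\delta)$ update time is sketched there. We have not optimized the exponents hidden in $\log^{O(1)}n$, and they are large.

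\subsection{Techniques.}

Each of our structures is a balanced binary tree on $x$-coordinates. In the manner of Overmars and van Leeuwen~\cite{OvL}, a node stores information about its own subtree only. The difficulty is to avoid losing a constant factor at every level, in either the running time or the approximation.

\begin{enumerate}
\item For unweighted intervals, we use the sub-instances of~\cite{ACSXX,CHSX}. A solution is a list of exactly solved blocks, so the error is analyzed once and need not be divided among the levels.
\item For weighted intervals, the structure of~\cite{CHSX} may pay for any interval three times. We arrange the optimal intervals in a tree and pay twice only at every $(1/\eps)$-th level, in the spirit of Baker's shifting technique~\cite{Baker}. The levels in between are bridged by dynamic programming over rounded weights. Related ideas were used for dynamic weighted independent sets of intervals~\cite{HNW,CMR}.
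\item In the plane, we group weights by powers of two, as in~\cite{CHSX}, and assign each point to the side, lower or upper, from which it is cheaper to cover. We show that each side becomes a one-dimensional covering problem, by intervals that we call \emph{tiles}. Static reductions from halfplane cover to interval cover are known~\cite{PW,WX}. The new feature of tiles is that they are \emph{hereditary}: a tile of a node is either covered by two of polylogarithmically many greedily chosen intervals, or is also a tile of a child. Hence each tile is paid for at one level only.
\end{enumerate}

\subsection{Preliminaries.}

We write $n$ for the number of points and ranges, $\wt(\cdot)$ for weight, and $\opt$ for the optimal value. Following~\cite{ACSXX,CHSX}, a data structure either declares the instance infeasible or implicitly maintains a multi-set of ranges that covers $S$. A \emph{size query} returns the total weight of this multi-set, a \emph{membership query} returns the multiplicity of a given range, and a \emph{reporting query} lists its elements. In the theorems, $k$ is the number of these elements.

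A \emph{base tree} is an AVL tree whose leaves store real \emph{keys}. When a key is inserted or deleted, we recompute the information at the $O(\log n)$ affected nodes from the bottom up. Lists are stored as persistent balanced trees, so they can be split and concatenated in $O(\log n)$ time without destroying the originals. We assume general position, which is obtained by symbolically enlarging the ranges and then perturbing the input.

\section{Unweighted Interval Set Cover}\label{sec:int}

Let $(S,\II)$ be an interval set cover instance. The keys of the base tree are the points and the interval endpoints. For a node $v$, let $S_v$ be the set of points in its subtree and $\II_v$ the set of intervals with an endpoint in its subtree. An interval outside $\II_v$ contains either all keys of $v$ or none.

\paragraph{Data structures.}
Let $K=2+\lceil2/\eps\rceil$. If $\II_v$ does not cover $S_v$, we mark $v$ infeasible. Otherwise $v$ stores a list of \emph{blocks} of consecutive points that partition $S_v$, each with an optimal cover by intervals of $\II_v$. A block is \emph{light} if its cover has fewer than $K$ intervals. The invariant is that no two light blocks are adjacent.

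Leaves are immediate. For an internal node $v$, consider each child $w$. If an interval of $\II_v\setminus\II_w$ contains all keys of $w$, then $S_w$, if nonempty, becomes one block covered by that interval. Otherwise no interval of $\II_v\setminus\II_w$ meets $S_w$. In that case $v$ is infeasible if $w$ is, and otherwise the list of $w$ remains valid for $v$. We concatenate the two lists. If the two blocks at the junction are both light, we merge them and cover their union optimally by the left-to-right greedy algorithm. The neighbors of the new block are not light, so the invariant holds.

\paragraph{Correctness.}
Suppose the root has $b\ge1$ blocks, whose covers have total size $A$. An optimal cover partitions $S$ into $\opt$ groups of consecutive points, each inside one interval. At most $\opt+b-1$ group--block pairs intersect, so $A\le\opt+b-1$. The invariant gives $b\le 2A/K+1$. Hence $A\le\frac{K}{K-2}\opt\le(1+\eps)\opt$.

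\paragraph{Update and query time.}
The greedy algorithm takes fewer than $2K$ steps. Each step asks for the interval of $\II_v$ that contains a given point and extends farthest to the right. Let every node store the largest right endpoint of an interval starting in its subtree, and the smallest left endpoint of an interval ending there. A step is then a prefix-maximum query and a descent, and takes $O(\log n)$ time. An update thus takes $O(K\log^2n)$ time.

Size and reporting queries are answered from the list of the root. A block contained in a single interval is light, so an interval meets at most three blocks. A membership query searches the covers of these blocks.

\begin{theorem}
For $0<\eps\le1$, a $(1+\eps)$-approximate unweighted interval set cover can be maintained in $O(\log^2n/\eps)$ worst-case update time. Size, membership, and reporting queries take $O(1)$, $O(\log n)$, and $O(k)$ time, respectively.
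\end{theorem}

\section{Weighted Interval Set Cover}

Now the intervals have arbitrary nonnegative weights. We keep the base tree and the notation of Section~\ref{sec:int}, and rebuild everything whenever $n$ doubles or halves. Let $0<\eps\le1$, and let $H=O(\log n)$ bound the height of the tree. Set $\eta=\eps/H$, $s=\lceil1/\eps\rceil$, and $m=c\,2^sH^2$ for a large constant $c$. Let $N=O(n/\eta)$ be an upper bound on both $n$ and $32/\eta$.

\subsection{The data structure.}

A \emph{shortcut} of a node $v$ is a prefix or suffix of $S_v$, together with an implicitly represented cover of it by intervals of $\II_v$. Its weight is the weight of that cover. The \emph{items} of $v$ are the intervals of $\II_v$ and the shortcuts stored at proper descendants of $v$.

\paragraph{Crude covers.}
We first define a cover $C_v$ of $S_v$. At a leaf, it is empty if the key is an endpoint, and has weight $\infty$ if the key is a point. For a child $w$ of $v$, let $C_w^+$ be the lighter of $C_w$ and the lightest single interval of $\II_v$ containing all keys of $w$. Let $C_v$ be the disjoint union of the two covers $C_w^+$, and put $\beta_w=\wt(C_w^+)$. By induction,
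\[
\beta_w\le\sum_{p\in S_w}\min\{\wt(I):p\in I\in\II_v\}.
\]
Indeed, if one of the minimizing intervals lies outside $\II_w$, then it contains all keys of $w$. Otherwise the sum bounds $\wt(C_w)$. So $\beta_w$ is at most $N$ times the weight of any cover of $S_w$ from $\II_v$. Likewise $\opt\le\wt(C_{\rm root})\le N\opt$, which also decides feasibility.

\paragraph{Dynamic programming.}
Given a \emph{budget} $B>0$, we compute a prefix shortcut of $v$ with the following property:
\begin{quote}
$(\ast)$ Its weight is at most $(1+\eta)B$, and it contains every prefix of $S_v$ that can be covered by at most $m$ items of $v$ of total weight at most $B$.
\end{quote}
Give an item of weight $\omega$ the integer price $\lfloor m\omega/(\eta B)\rfloor+1$, and let $T=\lfloor m/\eta+m\rfloor$. Any collection of at most $m$ items of total weight at most $B$ has price at most $T$. Conversely, a collection of price at most $T$ has weight at most $(1+\eta)B$.

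For $t=0,\ldots,T$, we compute the longest prefix that can be covered at price at most $t$. For each $t'<t$, we extend the prefix found for $t'$ by the farthest-reaching item of price at most $t-t'$ that contains the next point, if there is one. We keep the best result. The prefix for $t=T$, represented by its list of items, satisfies $(\ast)$.

\paragraph{Stored shortcuts.}
The \emph{budgets around $\beta$} are the numbers $(1+\eta)^t\beta/N\le N\beta$ for integers $t\ge0$. Let $w$ be the left child of $v$. If $\beta_w<\infty$, we store $S_w$ with the cover $C_w^+$ as a shortcut of $v$. If moreover $\beta_w>0$, we store the shortcut $(\ast)$ for every budget around $\beta_w$. Suffix shortcuts are stored symmetrically, using the right child.

\paragraph{Constructing a solution.}
If $\wt(C_{\rm root})=0$, we use $C_{\rm root}$. If this weight is positive and finite, we run the dynamic program at the root for every budget around it, and use the lightest result that covers all of $S$.

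\subsection{Analysis.}

\paragraph{Correctness.}
Fix an optimal cover. Partition $S$ into nonempty \emph{groups} of consecutive points, each contained in its own optimal interval. A group has the weight of its interval.

We organize the groups into a binary tree of \emph{runs}, where a run is a union of consecutive groups. The root run is $S$. If a run $R$ has at least two points, let $v(R)$ be their lowest common ancestor in the base tree. The \emph{pivot} of $R$ is the group containing the last point of $R$ in the left child of $v(R)$. The groups before the pivot and those after it form the two child runs, when nonempty. A run with one point is its own pivot. Each child run lies in a child of $v(R)$, so the tree of runs has height at most $H$.

Every group is the pivot of exactly one run. Hence for some residue $\rho$, the pivots of the runs at depths congruent to $\rho$ modulo $s$ weigh at most $\eps\,\opt$ in total. Call these runs \emph{doubled}. For a set $Q$ of consecutive points, define
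\[
\cost(Q)=\sum_{\text{groups $G$ meeting }Q}\wt(G)\ +\sum_{\text{doubled runs }R\subseteq Q}\wt(\text{pivot of }R).
\]
This function is monotone, and $\cost(S)\le(1+\eps)\opt$. An \emph{interval of $Q$} is an optimal interval whose group meets $Q$. Let $\lambda_h=(1+\eta)^{2h}$, and note that $\lambda_H\le e^{2\eps}<8$.

\begin{lemma}\label{lem:runs}
Let $v$ have height $h$, and let $Q\subseteq S_v$ consist of consecutive points.
\begin{enumerate}
\item[(a)] If $h\ge1$, then $Q$ has a cover of weight at most $\lambda_{h-1}\cost(Q)$ by at most $m$ objects, each an interval of $Q$ or a shortcut of a proper descendant of $v$.
\item[(b)] If $Q$ is a prefix or suffix of $S_v$, then $Q$ has a cover of weight at most $\lambda_h\cost(Q)$ by at most $h+1$ objects, each an interval of $Q$ or a shortcut of $v$ or of a descendant.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$, proving (a) before (b).

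(a) Explore the runs that meet $Q$, starting from the root run. Stop at a run if it is doubled, is contained in $Q$, and has at least two points. At any other run, take the interval of its pivot if the pivot meets $Q$, and continue to the child runs. At most two runs per level meet $Q$ without being contained in it. Below a run contained in $Q$, we stop within $s$ levels. So we visit $O(2^sH)$ runs.

Let $R$ be a run where we stop. Then $v(R)$ is $v$ or a descendant of $v$. The run splits into a suffix $Q_1$ of the left child of $v(R)$ and a prefix $Q_2$ of the right child, and we cover both by (b). Only the pivot of $R$ can meet both parts, and $R$ is contained in neither. Thus $\cost(Q_1)+\cost(Q_2)\le\cost(R)$. The pivots taken and the runs where we stop are pairwise disjoint, so the total weight is at most $\lambda_{h-1}\cost(Q)$. We have used $O(2^sH^2)$ objects.

(b) Let $Q$ be a nonempty prefix. If some interval of $Q$ lies outside $\II_v$, it covers $Q$ by itself. This settles the case of a leaf. Otherwise let $w$ be the left child of $v$. If $Q\subseteq S_w$, we apply induction. So assume $Q\supseteq S_w$, which gives $\beta_w\le N\cost(Q)$.

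If $\beta_w\le\eta\,\cost(Q)$, we use $C_w^+$ and apply induction in the right child. The weight is at most $(\eta+\lambda_{h-1})\cost(Q)\le\lambda_h\cost(Q)$.

Otherwise $x=\lambda_{h-1}\cost(Q)$ lies in $[\beta_w/N,\,8\beta_w/\eta]$, so some budget $B$ around $\beta_w$ lies in $[x,(1+\eta)x]$. The objects given by (a) are items of $v$. By $(\ast)$, the shortcut for $B$ contains $Q$ and has weight at most $(1+\eta)^2x=\lambda_h\cost(Q)$.
\end{proof}

Apply part (a) to $Q=S$ at the root. Its weight bound lies in $[\opt,16\,\opt]$, so a budget around $\wt(C_{\rm root})$ exceeds that bound by a factor between $1$ and $1+\eta$. By $(\ast)$, our solution has weight at most $\lambda_H\cost(S)\le e^{2\eps}(1+\eps)\opt$. It remains to rescale $\eps$.

\paragraph{Update and query time.}
A node has $O(\eta^{-1}\log N)$ budgets, and each dynamic program makes $O(T^2)$ extension steps. In a step, the best interval is found by $O(1)$ orthogonal range queries on the triples (left endpoint, right endpoint, weight). A dynamic range tree~\cite{WL} answers these in polylogarithmic time, and also supplies the intervals for the crude covers. The best shortcut is found by scanning the ancestors of the next point. So a node is recomputed in $2^{O(1/\eps)}\log^{O(1)}n$ time.

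We report the solution by following pointers to nonempty covers, to depth at most $H$. An interval can occur only in covers stored at ancestors of its two endpoints. We find its multiplicity by evaluating these covers from the bottom up.

\begin{theorem}
For $0<\eps\le1$ and arbitrary nonnegative weights, a $(1+\eps)$-approximate weighted interval set cover can be maintained in $2^{O(1/\eps)}\log^{O(1)}n$ amortized update time. Membership queries take the same time. Size and reporting queries take $O(1)$ and $O(k\log n)$ time, respectively.
\end{theorem}

\section{Weighted Unit-Square and Halfplane Set Cover}

In this section the ranges are either all quadrants, in any of the four directions, or all halfplanes. Unit squares are reduced to quadrants at the end. Weights lie in $[1,W]$ for a given $W$. The \emph{class} of a range $g$ is $\cl(g)=1+\lfloor\log_2\wt(g)\rfloor$, so that $\wt(g)\le2^{\cl(g)}\le2\wt(g)$. Let $L=1+\lfloor\log_2W\rfloor$. The notation $\tO$ hides factors polynomial in $\log(nW)$.

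We identify a \emph{lower} range $\{y\le g(x)\}$ or an \emph{upper} range $\{y\ge g(x)\}$ with the function $g$. For a halfplane, $g$ is linear and its \emph{domain} is $\R$. For a quadrant, $g$ is constant on a half-line, its domain. Elsewhere it is $-\infty$ for a lower quadrant and $+\infty$ for an upper one. By general position, no point of $S$ is on a boundary, no two halfplanes have parallel boundaries, and no two quadrant vertices share a coordinate.

A point is \emph{over} an interval if its $x$-coordinate lies in that interval. An endpoint of an interval will never be the $x$-coordinate of a point of $S$, though it may be a symbolic position immediately beside one. We therefore ignore endpoints when taking unions and partitions.

\subsection{Envelopes and tiles.}

The \emph{envelope} of a set of lower ranges is their pointwise maximum. Its \emph{edges} are the maximal intervals on which a single range attains the maximum. If the envelope is $-\infty$ somewhere, we count that stretch as the edge of the \emph{empty range}. A range has at most one edge. For upper ranges we use the minimum, and the following facts hold symmetrically.

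\begin{fact}\label{fact:geo}
Let $f$ be the envelope of a set $\mathcal F$ of lower ranges, with its edges in a search tree.
\begin{enumerate}
\item[(a)] If the edge of $g$ is to the left of the edge of $g'$, then $g\ge g'$ on and to the left of the former, and $g'\ge g$ on and to the right of the latter.
\item[(b)] For each $g\in\mathcal F$, the axis splits into at most two intervals, on each of which $g$ is bounded above by one range that has an edge.
\item[(c)] For an upper range $r$, the set $\{x:r(x)\le f(x)\}$ is the union of a prefix and a suffix of the domain of $r$. Each is empty or has the form $\{x:r(x)\le g(x)\}$ with $g\in\mathcal F$.
\item[(d)] For any range $g$, we can split the axis in $\tO(1)$ time into $O(1)$ intervals on each of which the order ($<$, $=$, or $>$) of $g$ and $f$ is constant.
\item[(e)] Let $f'$ be the envelope of a set $\mathcal F'$ of upper ranges, and let $I$ be a bounded interval. In $\tO(1)$ time we can either find at most four ranges of $\mathcal F\cup\mathcal F'$ that cover $I\times\R$, or conclude that no $g\in\mathcal F$ and $r\in\mathcal F'$ satisfy $r\le g$ on $I$.
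\end{enumerate}
\end{fact}
\begin{proof}
For halfplanes, $f$ is convex. For quadrants, $f$ consists of a descending staircase of quadrants extending to the left, possibly the empty edge, and an ascending staircase of quadrants extending to the right. This gives (a), and (d) follows by binary search.

For (b), suppose $g$ has no edge. For halfplanes, split at the vertex where the slope of $f$ passes that of $g$. For quadrants, take the last left-extending and the first right-extending range among those whose edges meet the domain of $g$.

For (c), each set $\{x:r(x)\le g(x)\}$ is a prefix or suffix of the domain of $r$. Keep the longest of each kind.

For (e) with halfplanes, minimize the convex function $f-f'$ over the closure of $I$ by nested binary search. If the minimum is negative, no pair exists. Otherwise the at most four ranges defining $f$ and $f'$ at the minimizer cover the strip. With quadrants, no pair exists if $\min_If<\max_If'$. Otherwise take, from each envelope, the last left-extending and the first right-extending range over $I$.
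\end{proof}

Let $\HH$ be a set of ranges and $\sigma$ an interval. For $0\le i\le L$, let $\ell_i$ and $u_i$ be the envelopes of the lower and of the upper ranges of $\HH$ of class at most $i$. We clip their edges to $\sigma$. For a point $p$, let $a(p)$ and $b(p)$ be the smallest classes of a lower and of an upper range of $\HH$ containing $p$, or $\infty$ if there is none. Define
\[
P^k=\{p\in S\text{ over }\sigma:\ a(p)\le k\text{ and }a(p)\le b(p)\},\qquad 0\le k\le L.
\]
If $\sigma=\R$ and $\HH$ covers $S$, then $S$ is the union of $P^L$ and the analogous set with lower and upper exchanged. So it suffices to cover $P^L$, and to run a second copy of the structure upside down.

For $1\le i\le k$, an interval $T\subseteq\sigma$ is an \emph{$i$-tile} for $(\HH,\sigma,k)$ if it is of one of two kinds:
\begin{itemize}
\item \emph{full}: some lower $g\in\HH$ and upper $r\in\HH$, both of class at most $i$, satisfy $r\le g$ on $T$;
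\item \emph{anchored}: $T$ contains an entire edge of $\ell_i$ whose range covers all points of $P^k$ over $T$.
\end{itemize}
An $i$-tile has class $i$ and \emph{cost} $2^i$. Every point of $P^k$ over it lies in a range of class at most $i$, and hence belongs to $P^i$. A family of intervals \emph{covers} a set of points if each point is over one of the intervals.

\begin{lemma}\label{lem:tiles}
If $S$ has a cover of weight $\omega$ by ranges of $\HH$, then $P^L$ is covered by tiles for $(\HH,\R,L)$ of total cost $O(\omega)$.
\end{lemma}
\begin{proof}
Write $P=P^L$, and assume $P\ne\emptyset$. Call an interval \emph{plain} of class $i$, with cost $2^i$, if a single lower range of class at most $i$ (possibly the empty range) covers the points of $P$ over it. We first cover $P$ by full tiles and plain intervals, and then anchor the plain intervals.

\emph{Step 1.} For a range $g$ of class $i$, let $D(g)$ be $\{x:g(x)\le\ell_i(x)\}$ if $g$ is upper, and $\{x:u_i(x)\le g(x)\}$ if $g$ is lower. By Fact~\ref{fact:geo}(c), $D(g)$ is a union of at most two full $i$-tiles. Start from the given cover. For each of its upper ranges $r$, add the at most two lower ranges that define $D(r)$, and call them the \emph{helpers} of $r$. The resulting set $\mathcal O$ satisfies $\sum_{g\in\mathcal O}2^{\cl(g)}=O(\omega)$.

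For a lower range $g\in\mathcal O$, take its edge on the envelope of the lower ranges of $\mathcal O$, remove $D(g)$, and call the result $E(g)$. By Fact~\ref{fact:geo}(c), the sets $E(g)$ are intervals, possibly empty. They are pairwise disjoint.

If $p\in P$ lies in an upper range $r\in\mathcal O$, then $a(p)\le b(p)\le\cl(r)$, so $p$ is over $D(r)$. Hence the sets $D(\cdot)$ and $E(\cdot)$ cover $P$. Now suppose $p=(x,y)\in P$ is over $E(g)$ but not in $g$. Then $p$ lies in no lower range of $\mathcal O$. It therefore lies in an upper range $r\in\mathcal O$, and $x\in D(r)$. Some helper $h$ of $r$ satisfies $r(x)\le h(x)\le g(x)$. Since $x\notin D(g)$, we must have $\cl(r)>\cl(g)$.

Consequently, if we remove from $E(g)$ all sets $D(r)$ with $r\in\mathcal O$ upper and $\cl(r)>\cl(g)$, the remaining intervals are plain of class $\cl(g)$. Charge the first of them to $g$. Charge each of the others to the endpoint of the set $D(r)$ at which it starts. Each endpoint is charged at most once, and by less than $2^{\cl(r)}$. These plain intervals and the full tiles forming the sets $D(\cdot)$ make up a family $\mathcal A$ that covers $P$ and has cost $O(\omega)$. The plain members of $\mathcal A$ are pairwise disjoint.

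\emph{Step 2.} Let $K$ be the largest class in $\mathcal A$, and let $n_i$ count the members of class at least $i$. Then $\sum_{i=1}^K2^in_i=O(\omega)$. For $0\le i\le K$, let $Y_i$ be the complement of the union of the members of class greater than $i$. Every $p\in P$ over $Y_i$ has $a(p)\le i$. Let $X_i$ be the union of the edges of $\ell_i$ contained in $Y_i$. Both $X_i$ and $Y_i$ consist of at most $n_{i+1}+1$ intervals. We have $X_K=\R$, and no point of $P$ is over $X_0$. It thus suffices, for each $1\le i\le K$, to cover the points of $P$ over $X_i\setminus X_{i-1}$ by $O(n_i)$ tiles of class $i$.

The set $X_i\setminus X_{i-1}$ is contained in the union of $Y_{i-1}\setminus X_{i-1}$ and the class-$i$ members of $\mathcal A$. We keep the full tiles among these members. The set $Y_{i-1}\setminus X_{i-1}$ splits into $O(n_i)$ intervals, each inside one edge of $\ell_{i-1}$. They are plain, because the points of $P$ over them lie below $\ell_{i-1}$. Together with the plain members of class $i$, they form $O(n_i)$ disjoint intervals. Intersecting these with $X_i$ gives $O(n_i)$ plain intervals of class $i$ inside $X_i$.

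Let $I$ be one of them. After splitting $I$ in two by Fact~\ref{fact:geo}(b), we may assume that a range $g$ with an edge $e$ on $\ell_i$ covers $P$ over $I$. If $e$ misses $I$, replace $g$ by the range whose edge contains the end of $I$ nearest to $e$. By Fact~\ref{fact:geo}(a), this range still covers $P$ over $I$. Now $e$ meets $I\subseteq X_i$, so $e\subseteq X_i\subseteq Y_i$. The points of $P$ over $e$ thus lie below $\ell_i$, that is, in $g$. Hence $I\cup e$ is an anchored $i$-tile.
\end{proof}

\subsection{The data structure.}

We keep $S$ in a dynamic structure that counts the points lying in a query range and over a query interval. Let $\tau$ bound its update and query time.

\paragraph{Groups and markers.}
We divide the ranges into $\tO(1)$ \emph{groups}. The ranges of a group have the same class and are all lower or all upper. We also place \emph{markers} on the $x$-axis, each carrying one or two ranges.

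Quadrants are grouped by class and direction. Each quadrant is carried by one marker, at the $x$-coordinate of its vertex.

For halfplanes we use a device from dynamic convex hulls~\cite{Chan01}. The logarithmic method~\cite{BS} splits the lower (or upper) halfplanes of each class into $O(\log n)$ groups. Between its creation and its destruction a group undergoes only deletions, and the total size of the groups created is $O(\log n)$ per update, amortized. We maintain the envelope of each group in polylogarithmic time per operation~\cite{OvL}. Each envelope vertex gives a marker carrying its two halfplanes. A group with a single halfplane gets one marker at an arbitrary position. A deletion destroys at most two vertices, so a group creates a number of markers linear in its initial size. An update therefore changes $O(\log n)$ markers, amortized.

\paragraph{The tree.}
The keys of the base tree are the markers and the $x$-coordinates of the points. The midpoints between consecutive keys divide the axis among the leaves. This assigns an interval $\sigma_v$ to each node $v$. Let $\HH_v$ be the set of ranges carried by markers in the subtree of $v$. We write $\ell_i^v,u_i^v,a_v,b_v,P_v^k$ for the objects defined by $(\HH_v,\sigma_v)$, and speak of tiles for $(v,k)$.

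By Fact~\ref{fact:geo}(b), every range is contained in the union of at most two ranges of $\HH_{\rm root}$ from its own group. So restricting the instance to $\HH_{\rm root}$ preserves feasibility and increases the optimum by a factor of at most $4$.

Let $v$ have children $w$ and $w'$, in either order. There is a set $B_w\subseteq\HH_{w'}$, with at most one range per group, such that:
\begin{quote}
Every member of $B_w$ is finite on $\sigma_w$. Over $\sigma_w$, every range of $\HH_{w'}$ is empty or is contained in the member of $B_w$ from its group.
\end{quote}
Indeed, the domain of a quadrant of $\HH_{w'}$ either contains $\sigma_w$ or misses it. From each group of the first kind we take the highest lower quadrant or the lowest upper quadrant. The halfplanes of one group in $\HH_{w'}$ have consecutive edges on the envelope of that group. We take the last one in the direction of $\sigma_w$ and apply Fact~\ref{fact:geo}(a). Each node stores these extreme ranges for every group, and obtains them from its children.

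\paragraph{Zones.}
Using Fact~\ref{fact:geo}(d), we split $\sigma_w$ into $\tO(1)$ intervals, called \emph{zones} of $v$. On a zone, each $g\in B_w$ has a constant order relative to every other member of $B_w$ and to every $\ell_i^w$ and $u_i^w$. Throughout a zone, $\ell_i^v$ therefore equals either $\ell_i^w$ or a single member of $B_w$, and similarly for $u_i^v$. So the edge lists of $v$ are obtained from those of its children by $\tO(1)$ splits and concatenations.

A zone $Z\subseteq\sigma_w$ is \emph{$j$-sealed} if, on $Z$, some lower $g\in B_w$ of class at most $j$ satisfies $g\ge u_j^v$, or some upper $g\in B_w$ of class at most $j$ satisfies $g\le\ell_j^v$. Such an inequality holds on all of $Z$ if it holds anywhere on $Z$. A $j$-sealed zone is also $j'$-sealed for $j'\ge j$. The zone is \emph{$j$-transparent} if it is not $j$-sealed and $\ell_j^v=\ell_j^w$ on $Z$. The next lemma is the hereditary property of tiles.

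\begin{lemma}\label{lem:zone}
Let $Z\subseteq\sigma_w$ be a zone of $v$, and let $1\le i\le j\le k$.
\begin{enumerate}
\item[(a)] If $Z$ is $j$-transparent, then $P_v^j$ and $P_w^j$ have the same points over $Z$.
\item[(b)] Suppose that $Z$ is not $j$-sealed, and let $T$ be an $i$-tile for $(v,k)$ whose closure lies in the interior of $Z$. Then $\ell_i^v=\ell_i^w$ on $Z$. If $Z$ is $j$-transparent, then $T$ is also an $i$-tile for $(w,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A point above $\ell_j^v=\ell_j^w$ is in neither set, so let $p$ lie below this envelope. Then $a_v(p),a_w(p)\le j$. If no member of $B_w$ of class at most $j$ contains $p$, then the same classes up to $j$ cover $p$ from each side at $v$ and at $w$, and the claim follows. Otherwise let $g$ be such a member. Since $Z$ is not $j$-sealed, $g$ must be a lower range, and $p$ must lie below $u_j^v$. Thus $b_w(p)\ge b_v(p)>j$, and $p$ is in both sets.

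(b) Suppose $T$ is full, with ranges $r\le g$. If either range were outside $\HH_w$, the member of $B_w$ containing it would make $Z$ $i$-sealed. So $T$ is a full tile at $w$. Similarly, if $\ell_i^v$ were a member of $B_w$ on $Z$, then $\ell_i^v\ge g\ge r\ge u_i^v$ on $T$ would make $Z$ $i$-sealed. Hence $\ell_i^v=\ell_i^w$ on $Z$.

Suppose $T$ is anchored by an edge $e$. Both ends of $e$ are interior to $Z$, so $\ell_i^v$ is not a single member of $B_w$ throughout $Z$. Hence $\ell_i^v=\ell_i^w$ on $Z$, and $e$ is an edge of $\ell_i^w$ with the same range. If $Z$ is $j$-transparent, then $P_w^j=P_v^j\subseteq P_v^k$ over $T$, so this range covers $P_w^j$ over $T$.
\end{proof}

\paragraph{Counting.}
One update can change many points of $P_v^k$, so we access these sets only by counting. For functions $f,f'$, let $N(f,f';I)$ be the number of points $(x,y)\in S$ over $I$ with $f(x)<y<f'(x)$. If $f\le f'$ throughout $I$, or $f\ge f'$ throughout $I$, then
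\begin{equation}\label{eq:ie}
N(f,f';I)=\max\{0,\ N(f,+\infty;I)+N(-\infty,f';I)-N(-\infty,+\infty;I)\}.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose the descendants of $v$ have been preprocessed. After $\tO(\tau)$ preprocessing at $v$, the following query takes $\tO(\tau)$ time: given $k$, an interval $I\subseteq\sigma_v$, and a lower range $g$ (possibly empty), count the points of $P_v^k$ over $I$ that are not in $g$.
\end{lemma}
\begin{proof}
Let $M_v(x)$ be the array of the numbers $N(\ell_i^v,u_j^v;\sigma_v\cap(-\infty,x))$ for $0\le i,j\le L$. It is immediate at a leaf. For each zone $Z\subseteq\sigma_w$ of an internal node $v$, with left end $z$, we store $M_v(z)$ and $M_w(z)$.

Let $x\in Z$. A single recursive evaluation of $M_w(x)$ gives $N(\ell_i^w,u_j^w;(z,x))$ for all $i,j$. This includes the counts for one envelope alone, since $\ell_0^w=-\infty$ and $u_0^w=+\infty$. If $\ell_i^v=\ell_i^w$ and $u_j^v=u_j^w$ on $Z$, we have the count we need. Otherwise one of the two is a member of $B_w$, so they do not cross on $Z$ and \eqref{eq:ie} applies. Each term in \eqref{eq:ie} is either already known or obtained by range counting. Thus $M_v(x)$ is evaluated along one path of the tree, in $\tO(\tau)$ time. The stored arrays are computed in the same way, from left to right.

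The number asked for in the query is
\[
\sum_{i=1}^k\Big(N(\max\{\ell_{i-1}^v,g\},u_{i-1}^v;I)-N(\max\{\ell_i^v,g\},u_{i-1}^v;I)\Big),
\]
since the $i$-th term counts the points outside $g$ with $a_v=i\le b_v$. Split $I$ into $O(L)$ parts on which $g$ has a constant order relative to all envelopes of $v$. On each part, every count is given either by $M_v$ or by \eqref{eq:ie}.
\end{proof}

The instance is feasible exactly when $N(\ell_L^{\rm root},u_L^{\rm root};\R)=0$, so we can also test feasibility.

\paragraph{Reaches.}
For each zone endpoint $z$ of $v$ and all $1\le i\le k\le L$, we store a \emph{right reach} of class $i$ for $(v,k)$. It consists of an interval in $\sigma_v$ starting at $z$, and at most four ranges of $\HH_v$ of class at most $i$ that cover $P_v^k$ over this interval. We require the interval to contain $T\cap(z,\infty)$ for every $i$-tile $T$ for $(v,k)$ whose closure contains $z$. \emph{Left reaches} are symmetric.

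\begin{lemma}\label{lem:reach}
A reach can be computed in $\tO(\tau)$ time.
\end{lemma}
\begin{proof}
List the edges of $\ell_i^v$ that meet $(z,\infty)$ from left to right. Let $g_1,g_2,\ldots$ be their ranges and $t_1=z<t_2<\cdots$ their left ends, clipped at $z$. Call an index $s$ \emph{good} if $g_s$ covers $P_v^k$ over $(z,t_s)$. The index $1$ is good, and by Fact~\ref{fact:geo}(a) the good indices form a prefix. We find the last good index $s$ by binary search, using Lemma~\ref{lem:count}.

Let $T$ be an anchored $i$-tile whose closure contains $z$. If its anchoring edge is the $r$-th edge of the list, then $r$ is good. If that edge lies to the left of $z$, put $r=1$ and use Fact~\ref{fact:geo}(a). In both cases $r\le s$, and $g_r$ covers $P_v^k$ over $T\cap(z,\infty)$. So does $g_s$, because it covers the points over $(z,t_s)$ and is at least $g_r$ from $t_s$ onward.

Let $p_1,p_2,\ldots$ be the points of $S$ over $\sigma_v$ to the right of $z$, in order. \emph{Test $q$} tries to cover the points of $P_v^k$ among $p_1,\ldots,p_q$. It first tries $g_s$, and then applies Fact~\ref{fact:geo}(e) to $\ell_i^v$, $u_i^v$, and the interval spanned by $p_1,\ldots,p_q$. The test succeeds whenever $p_q$ is over an $i$-tile whose closure contains $z$, and test $0$ succeeds trivially.

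By binary search, find $q$ such that test $q$ succeeds and either test $q+1$ fails or $p_{q+1}$ does not exist. This does not require the tests to be monotone. End the reach immediately before $p_{q+1}$ in the first case, and at the end of $\sigma_v$ in the second.
\end{proof}

\paragraph{Constructing a solution.}
The \emph{portals} of $v$ are the endpoints of all its zones and reaches. There are $\tO(1)$ of them. For an interval $(x,x')\subseteq\sigma_v$, we now define a value $F(v,k,x,x')$.

At a leaf, $P_v^k$ is empty, since the leaf has either no point or no range. There we put $F=0$. At an internal node, consider the directed acyclic graph whose vertices are $x$, $x'$, and the portals of $v$ between them. For vertices $y<y'$ it has the following arcs from $y$ to $y'$:
\begin{enumerate}
\item an arc of length $0$, if no point of $P_v^k$ is over $(y,y')$;
\item for each reach for $(v,k)$ containing $(y,y')$, an arc whose length is the total weight of the ranges of that reach;
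\item for each $1\le j\le k$, an arc of length $F(w,j,y,y')$, if $(y,y')$ lies in a $j$-transparent zone inside $\sigma_w$ and the sets $P_v^k$ and $P_v^j$ have equally many points over $(y,y')$.
\end{enumerate}
Let $F(v,k,x,x')$ be the length of a shortest path from $x$ to $x'$. For an arc of the third kind, Lemma~\ref{lem:zone}(a) gives $P_v^k=P_v^j=P_w^j$ over $(y,y')$. By induction, a path of finite length thus represents a multi-set of ranges of $\HH_v$ that covers $P_v^k$ over $(x,x')$ and whose weight is that length. Our cover of $P^L_{\rm root}$ is the one represented by $F({\rm root},L,-\infty,+\infty)$.

\subsection{Analysis.}

\paragraph{Approximation factor.}
Together with Lemma~\ref{lem:tiles}, the next lemma shows that our cover has weight $O(\opt)$.

\begin{lemma}\label{lem:approx}
If tiles for $(v,k)$ of total cost $C$ cover the points of $P_v^k$ over $(x,x')$, then $F(v,k,x,x')\le8C$.
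\end{lemma}
\begin{proof}
We use induction on the height of $v$. Leaves are trivial. At an internal node we first replace some of the tiles by reaches.

If the closure of an $i$-tile contains a zone endpoint, replace the tile by the two class-$i$ reaches from that endpoint. Every other tile lies in the interior of a zone. Suppose an $i$-tile lies in an $i$-sealed zone $Z$. By Fact~\ref{fact:geo}(c), $Z$ is the union of a prefix and a suffix, each empty or a full $i$-tile. So the two class-$i$ reaches directed into $Z$ from its ends cover $Z$, and we replace the tile by them. In both cases the two reaches contain the tile, and their ranges weigh at most $8\cdot2^i$ in total.

Every reach starts at a zone endpoint, so it meets each zone in a prefix or a suffix. Hence, for each zone $Z\subseteq\sigma_w$, the part of $Z\cap(x,x')$ outside the chosen reaches is a \emph{single} interval $J$. If $J$ is nonempty, its ends are vertices of the graph. The points of $P_v^k$ over $J$ are covered by the tiles that remain in $Z$. If no tile remains there, we cross $J$ by an arc of length $0$.

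Otherwise let $j$ be the largest class of a tile remaining in $Z$. That tile was not replaced, so $Z$ is not $j$-sealed. By Lemma~\ref{lem:zone}(b) with $i=j$, the zone is $j$-transparent. By the same lemma, all tiles remaining in $Z$ are tiles for $(w,j)$. Their classes are at most $j$, so $P_v^k=P_v^j=P_w^j$ over $J$. We may therefore cross $J$ by an arc of the third kind. By induction, its length is at most $8$ times the cost of the tiles remaining in $Z$.

The rest of $(x,x')$ is crossed by arcs of the second kind, using each chosen reach at most once. Each tile has been charged once, by at most $8$ times its cost.
\end{proof}

\paragraph{Update time.}
The recursion defining $F$ branches $\tO(1)$ ways at each level, so we cannot evaluate it directly. However, every endpoint occurring in it is a portal of an ancestor, which allows us to tabulate it. The \emph{table} of a node $v$ holds $F(w,j,y,y')$, with its shortest path, whenever
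\begin{itemize}
\item $w$ is a proper descendant of $v$, $1\le j\le L$, and $(y,y')\subseteq\sigma_w$; and
\item one of $y,y'$ is a portal of $v$, and the other is a portal of a node $v'$ on the path from $v$ to the parent of $w$, inclusive.
\end{itemize}
A portal lies in the closure of $\sigma_w$ for only $O(\log n)$ nodes $w$. So the table has $\tO(1)$ entries.

We fill the table in order of increasing height of $w$. The graph of an entry has size $\tO(1)$, and Lemma~\ref{lem:count} determines which arcs are present. An arc of the third kind refers to a child of $w$, and each of its two ends is a portal of $v$, $v'$, or $w$. Its length is therefore in the table of the higher of the two nodes to which these portals belong. That is either the table of a proper descendant of $v$, or an entry of the table of $v$ that has already been filled. So the table takes $\tO(\tau)$ time to compute. The value $F({\rm root},L,-\infty,+\infty)$ is obtained from the table of the root in the same way.

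Everything stored at $v$ depends only on the subtree of $v$ and the intervals of its leaves. Inserting or deleting a key changes the intervals of $O(1)$ leaves, so it affects $O(\log n)$ nodes. To perform an update, we first change the range counting structure, the groups, and the keys. We then visit the affected nodes from the bottom up. At each one we recompute the zones, envelopes, counts, reaches, and table, in this order, in $\tO(\tau)$ time.

\paragraph{Answering queries to the solution.}
The weight of the solution is stored explicitly. Each table entry keeps the arcs of positive length on its path. A reporting query expands these arcs, spending $O(\log n)$ time per range reported. A range can occur in $F(w,\cdot,\cdot,\cdot)$ only if $w$ is an ancestor of one of its at most two markers. There are $\tO(1)$ such entries, all stored at ancestors of these markers. We compute the multiplicity of the range in each of them from the bottom up. We have proved the following.

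\begin{lemma}\label{lem:main}
An $O(1)$-approximate weighted set cover by quadrants or by halfplanes can be maintained in $\tO(\tau)$ update time, where $\tau$ is the time for dynamic range counting. The overhead is worst-case for quadrants and amortized for halfplanes. Size and membership queries take $O(1)$ and $\tO(1)$ time, and reporting takes $O(\log n)$ time per element.
\end{lemma}

\paragraph{Unit squares.}
For quadrants, dynamic range trees~\cite{WL} give $\tau=\log^{O(1)}n$ in the worst case. We pass to unit squares by the reduction of~\cite{ACSXX}. A unit square meets at most four half-open cells of the unit grid, and agrees with a quadrant inside each of them. We keep one structure for each cell that meets a point or a square. The optima of the cells sum to at most $4\,\opt$, and an update affects at most four cells.

\begin{theorem}
For weights in $[1,W]$, an $O(1)$-approximate weighted unit-square set cover can be maintained deterministically in $\log^{O(1)}(nW)$ worst-case update time. Size, membership, and reporting queries take $O(1)$, $\log^{O(1)}(nW)$, and $O(k\log n)$ time, respectively.
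\end{theorem}

\paragraph{Halfplanes.}
A set of $n$ points in the plane can be preprocessed deterministically in $O(n^{4/3+\delta})$ time so that the points in an intersection of three halfplanes can be counted in $O(n^{1/3+\delta})$ time~\cite{Mat}. Apply the logarithmic method~\cite{BS} separately to the inserted points and to the deleted points, subtract the two counts, and rebuild periodically. This gives $\tau=O(n^{1/3+\delta})$, amortized.

\begin{theorem}
For weights in $[1,W]$ and any constant $\delta>0$, an $O(1)$-approximate weighted 2D halfplane set cover can be maintained deterministically in $n^{1/3+\delta}\log^{O(1)}(nW)$ amortized update time. Size, membership, and reporting queries take $O(1)$, $\log^{O(1)}(nW)$, and $O(k\log n)$ time, respectively.
\end{theorem}

\paragraph{A matching barrier.}
\emph{Hopcroft's problem} asks whether any of $n$ given points lies on any of $n$ given lines; we take the coordinates and coefficients to be integers. It can be solved in $O(n^{4/3})$ time~\cite{CZ}, and we know of no algorithm with a smaller exponent. Erickson~\cite{Eri} proved an $\Omega(n^{4/3})$ lower bound for the class of partitioning algorithms.

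\begin{fact}
Suppose an $O(1)$-approximate halfplane set cover can be maintained with $O(n^{1/3-\delta})$ amortized time per update and size query, for some $0<\delta<1/3$. Then Hopcroft's problem can be solved in $O(n^{4/3-\delta})$ time. This holds for unweighted structures that recognize infeasible instances. It also holds for structures that accept only feasible instances but allow constant weights.
\end{fact}
\begin{proof}
Insert the points. For each line $ax+by=c$, insert the unit-weight halfplanes $ax+by\ge c+1$ and $ax+by\le c-1$, make a query, and delete them again. The instance is feasible exactly when no point lies on the line. For the second statement, let $\alpha$ be the approximation factor, and add a permanent halfplane of weight $2\alpha+1$ containing all the points. The reported weight then exceeds $2\alpha$ exactly when some point lies on the line.
\end{proof}

\section{Conclusion and Future Work}

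Intervals and unit squares now admit polylogarithmic update time with or without weights, and the update time for halfplanes meets the barrier given by Hopcroft's problem. Several questions remain.
\begin{itemize}
\item Can the dependence on $\log W$ be removed in the plane, as it is for intervals? Can the exponents of the logarithms be made small?
\item For weighted intervals, can the update time be polynomial in both $\log n$ and $1/\eps$?
\item We do not improve the $O(n^{1/2+\delta})$ bound of~\cite{CHSX} for arbitrary squares. Can it be extended to weighted squares, where it would match the lower bound of~\cite{DI}?
\item Tiles rely on envelopes being one-dimensional. Is there an analogue for disks or for 3D halfspaces?
\end{itemize}

\end{document}
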